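\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,url}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ej}[lemma]{Example}

\def\ut#1{\hat{U}_{#1}}
\def\set#1{\{#1\}}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}
\def\k{\mathcal{K}}
\def\x{\mathcal{X}}
\def\h{\mathcal{H}}
\def\Z{\mathbb{Z}}
\def\she{\simeq_s}

\begin{document}

\title[Morse theory for posets without admissibility]{Morse theory for posets without admissibility, homological Morse theory and the plus construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minian's Morse theorem for posets assumes that certain links are homotopy spheres or contractible. We remove these assumptions. Given a finite poset $X$ and a matching which filters it, we construct a CW-complex, simple homotopy equivalent to $\k(X)$, whose cells are counted by the homology of the links, up to an explicit correction in dimensions $2$ and $3$. For homologically admissible matchings on cellular posets, no model which respects the filtration has fewer cells. We also characterize the simple homotopy types with prescribed Morse numbers. The correction can be discarded if $\pi_1(X)$ is free, whereas discarding it in general would solve Wall's D(2) problem for all finite groups.
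\end{abstract}

\maketitle

\section{Introduction}

The basic theorem of any Morse theory replaces a space by a CW-complex whose cells are counted by local data. In the discrete theory of R. Forman \cite{for}, as formulated by M. Chari \cite{cha}, the data are the unmatched cells of an acyclic matching on the face poset of a regular CW-complex. In the theory of M. Bestvina and N. Brady \cite{bb} they are the descending links of the vertices.

E.G. Minian \cite{min} developed two Morse theories for posets. The first one is homotopical. Suppose that $X$ is \emph{h-regular}, so that the points below any given point form a homotopy sphere, and that $M$ is an \emph{admissible} Morse matching, so that a certain link attached to each matched pair is contractible. His main theorem \cite[Theorem 2.12]{min} gives a CW-complex homotopy equivalent to the order complex $\k(X)$, with one cell for each critical point. The second theory deals with \emph{cellular} posets and \emph{homologically admissible} matchings. Here the links are only homology spheres or acyclic, which can be checked by linear algebra, and the outcome is only a chain complex.

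Later work has kept the two theories apart. M. Kukie{\l}a \cite{kuk} extended both to infinite posets, N. Cianci and M. Ottina \cite{co} extended the second one to quasicellular posets, and sublevel sets were studied in \cite{fmmsv}. The most general homotopical result that we know is again due to Minian \cite{min2}. It applies to all finite posets and builds $\k(X)$ from cones over the links of the critical points. The links of the matched pairs must still be contractible, and the cones are turned into cells when the critical links are homotopy spheres.

In this paper we impose no condition on the links. We only ask that the matching come with a filtration of $X$, which is automatic in the settings of \cite{min,min2}. The integral homology of the links defines \emph{Morse numbers} $m_p$, and in both theories of \cite{min} these count the critical points. We prove that $\k(X)$ is simple homotopy equivalent, compatibly with the filtration, to a CW-complex with
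$$m_0,\quad m_1,\quad m_2+\delta,\quad m_3+\delta,\quad m_4,\quad m_5,\quad\ldots$$
cells of dimensions $0,1,2,\ldots$ (Theorem \ref{main}). The \emph{defect} $\delta$ counts normal generators of certain groups, and it vanishes under the hypotheses of \cite[Theorem 2.12]{min}. Among the models which respect the filtration, ours has the least possible number of $p$-cells for every $p\neq 2,3$. For cellular posets with homologically admissible matchings it also has the least possible total number of cells (Theorem \ref{optimal} and Corollary \ref{cellular}).

In the second part we forget the filtration and determine exactly which simple homotopy types have given Morse numbers. They are obtained from a $2$-complex with $m_0,m_1,m_2$ cells by killing a \emph{finitely generated} perfect subgroup with a plus construction, and then attaching $m_p$ cells of each dimension $p\geq 3$ (Theorem \ref{class}).

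One would like to have a model with exactly $m_p$ cells in every dimension. We prove that there is one if $\pi_1(X)$ is free or $m_2\leq 1$. We show that the statement is false for filtered models (Example \ref{poincare}) and for infinite posets (Proposition \ref{infinite}). For unfiltered models of general finite posets we do not decide it. We prove that it is equivalent to a problem on $2$-complexes which contains Wall's D(2) problem for all finite groups. This is discussed in the last section, along with an application to homology manifolds.

The removal of matched pairs in Lemma \ref{step} is taken from \cite{min,min2}. That removing a point with contractible link preserves the simple homotopy type is due to Barmak and Minian \cite{bm}. Our way of counting torsion is Pitcher's \cite{pit}. The plus construction is Quillen's (see \cite{hh}), and its relation with the D(2) problem was found by W. Mannan \cite{man}.

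Except in subsection \ref{inf}, all posets and complexes are finite. A $2$-complex is a CW-complex of dimension at most $2$, and maps used for gluing are cellular.

\section{Morse theory for arbitrary posets}

We use the notation of \cite{min}. For a point $x$ of a poset $X$, let $U_x=\set{y,\ y\leq x}$ and $\ut x=U_x-\set{x}$. The order complex is $\k(X)$, and topological terms applied to $X$ refer to $\k(X)$. The face poset of a simplicial complex $T$ is $\x(T)$, so that $\k(\x(T))$ is the barycentric subdivision $T'$. The edges of the Hasse diagram $\h(X)$ are the pairs $(x,y)$ such that $y$ covers $x$.

Given a matching $M$ on $\h(X)$, the digraph $\h_M(X)$ has the edges of $M$ pointing upwards and all the others pointing downwards. If it has no directed cycles, $M$ is a \emph{Morse matching}. Unmatched points are \emph{critical}. An edge $(x,y)$ is \emph{admissible} if $\ut y-\set{x}$ is contractible and \emph{homologically admissible} if it is acyclic. These terms are applied to $M$ when they hold for all its edges. By a \emph{block} of $M$ we mean a matched pair or a single critical point.

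\begin{definition}
A \emph{Morse filtration} for $M$ is a sequence of down-sets
$$\emptyset=X_0\subset X_1\subset\ldots\subset X_s=X$$
such that each $X_i-X_{i-1}$ is a block. The $i$-th \emph{descending link} $L_i$ is $\ut y$ if this block is a critical point $y$, and $\ut y-\set{x}$ if it is a pair $(x,y)\in M$.
\end{definition}

A matching with a Morse filtration is clearly a Morse matching. We have the following converse.

\begin{lemma}\label{order}
Let $M$ be a Morse matching. Suppose that there is a strictly increasing map $\rho:X\to\Z$ with $\rho(y)=\rho(x)+1$ for all $(x,y)\in M$. Then $M$ has a Morse filtration.
\end{lemma}

\begin{proof}
For distinct blocks write $B\to B'$ if a point of $B$ covers a point of $B'$. It suffices to exclude a cycle $B_0\to\ldots\to B_r=B_0$. In such a cycle, let $u_j\in B_j$ cover $v_{j+1}\in B_{j+1}$. Then $\rho(v_{j+1})\leq\rho(u_j)-1\leq\rho(v_j)$ for all $j$ modulo $r$, so equality holds throughout. Hence $(v_j,u_j)\in M$, and $v_0,u_0,v_1,u_1,\ldots$ is a closed directed path in $\h_M(X)$.
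\end{proof}

For graded posets one takes $\rho$ to be the degree. For admissible matchings on h-regular posets one takes the height \cite[Lemma 2.8]{min}. For matchings which are admissible for a function $f$ in the sense of \cite{min2}, one lets $\rho(x)$ be the number of values of $f$ below $f(x)$. So there is a Morse filtration in all these cases. Some assumption of this kind is necessary.

\begin{ej}
Let $X$ be the six-point poset generated by $a<b<c<d$, $a<f$, $e<f$ and $e<d$. Then $\set{(a,f),(b,c),(e,d)}$ is an admissible Morse matching with no critical points, although $\k(X)\simeq S^1$.
\end{ej}

For a complex $A$, let $b_j$ be the rank of the reduced homology group $\tilde H_j(A;\Z)$ and let $q_j$ be the least number of generators of its torsion subgroup. As usual, $\tilde H_{-1}(\emptyset)=\Z$, and the cone $C\emptyset$ is a point. Put
$$e_p(A)=b_{p-1}+q_{p-1}+q_{p-2}.$$

\begin{definition}
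The \emph{Morse numbers} of $M$ are $m_p=\sum_i e_p(L_i)$.
\end{definition}

An acyclic link contributes nothing to the Morse numbers. A link with the homology of $S^{p-1}$ contributes $1$ to $m_p$ and nothing else.

\begin{lemma}\label{step}
$\k(X_i)$ collapses to $\k(X_{i-1})\cup C\k(L_i)$.
\end{lemma}

\begin{proof}
Let $y$ be the maximum of the $i$-th block. No point of $X_{i-1}$ lies above a point of the block, so $\k(X_{i-1}\cup\set{y})=\k(X_{i-1})\cup C\k(L_i)$. If the block is a pair $(x,y)$, then $y$ is the only point of $X_i$ above $x$. The link of the vertex $x$ in $\k(X_i)$ is therefore a cone with apex $y$, and $\k(X_i)$ collapses to $\k(X_i-\set{x})$.
\end{proof}

We write $W\she W'$ rel $Y$ if there is a simple homotopy equivalence $W\to W'$ which is the identity on the common subcomplex $Y$. We use invariance under subdivision and the following standard facts (see \cite{coh}, in particular the sum theorem (23.1), and \cite{sta}). Here $(W,Y)$ is a CW-pair.
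\begin{itemize}
\item[(S1)] If $f:Y\to Z$ is a simple homotopy equivalence, so is $W\to Z\cup_f W$. If $f$ is any map and $W\she W'$ rel $Y$, then $Z\cup_fW\she Z\cup_fW'$ rel $Z$.
\item[(S2)] If $f,g:Y\to Z$ are homotopic, then $Z\cup_fW\she Z\cup_gW$ rel $Z$.
\item[(S3)] A homotopy equivalence between complexes with free (possibly trivial) fundamental group is simple.
\end{itemize}

Let $Y$ be a connected complex and let $N$ be a perfect normal subgroup of $\pi_1Y$. A \emph{simple plus construction} of $Y$ with respect to $N$ is a connected complex $W\supseteq Y$ with two properties: the map $\pi_1Y\to\pi=\pi_1W$ is onto with kernel $N$, and the cellular chain complex $C_*(W,Y;\Z\pi)$ is acyclic with zero Whitehead torsion. The next lemma is essentially known. We prove it in order to keep track of the torsion.

\begin{lemma}\label{plus}
Let $Y$ and $N$ be as above.
\begin{enumerate}
\item Any two simple plus constructions with respect to $N$ are simple homotopy equivalent rel $Y$.
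\item If $N$ is the normal closure of $k$ elements, there is one with $k$ cells of dimension $2$, $k$ cells of dimension $3$ and no other cells outside $Y$.
\item If $B$ is acyclic and $\beta:B\to Y$ is a map, then $Y\cup_\beta CB$ is a simple plus construction with respect to the normal closure $\ncl{\beta_*\pi_1B}$.
\item A simple plus construction of a simple plus construction of $Y$ is a simple plus construction of $Y$.
\item Every finitely generated perfect subgroup $P\leq\pi_1Y$ has the form $\beta_*\pi_1B$, where $B$ is an acyclic pure simplicial complex of dimension $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W,W'$ be two of them. The kernels agree, so $Y\hookrightarrow W'$ extends over the $2$-skeleton of $W$. The further obstructions lie in the groups $H^{j+1}(W,Y;\pi_jW')$, which vanish. The resulting map $h:W\to W'$ is an isomorphism on $\pi_1$ and on $H_*(-;\Z\pi)$, hence a homotopy equivalence. It is the identity on $C_*(Y;\Z\pi)$. By additivity, its torsion is the difference of the torsions of the two relative complexes, which is zero.

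(2) Attach $2$-cells along the $k$ elements to obtain $V$, with fundamental group $\pi=\pi_1Y/N$. Since $H_1(Y;\Z\pi)=N/[N,N]=0$, the map
$$\pi_2V=H_2(V;\Z\pi)\to H_2(V,Y;\Z\pi)=(\Z\pi)^k$$
is onto. Attach $3$-cells along preimages of the basis. The relative differential is then the identity matrix.

(3) Let $W=Y\cup_\beta CB$. Van Kampen's theorem gives $\pi_1W$. The map $CB\to W$ lifts to the universal cover, so $C_*(W,Y;\Z\pi)=\Z\pi\otimes C_*(CB,B)$ as based complexes. Now $C_*(CB,B)$ is acyclic, and the trivial group has trivial Whitehead group.

(4) This follows from the additivity of torsion in the exact sequence of the triple.

(5) Choose generators $g_1,\ldots,g_r$ of $P$, with $r\geq1$, and write $g_j=c_j(g_1,\ldots,g_r)$, where each word $c_j$ is a product of commutators. Let $B$ be a triangulation of the complex of the presentation $\langle t_1,\ldots,t_r\mid t_j^{-1}c_j(t_1,\ldots,t_r),\ 1\leq j\leq r\rangle$.
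\end{proof}

Now let $A$ be a non-empty subcomplex of a complex $Y$. Neither of them needs to be connected. Choose vertices $a_0,\ldots,a_r$, one in each component of $A$, and attach an edge from $a_0$ to each of the others. This adds $r=e_1(A)$ edges and gives a pair $A^{\circ}\subseteq Y^{\circ}$ with $A^{\circ}$ connected. The least number of generators of $H_1(A^{\circ})=H_1(A)$ is $e_2(A)$.

Sending the new edges through the apex of the cone, we get a map $\iota:Y^{\circ}\to Y\cup CA$ which is bijective on $\pi_0$ and onto on $\pi_1$. By van Kampen's theorem, its kernel on $G=\pi_1(Y^{\circ},a_0)$ is the normal closure $N$ of the image of $\pi_1A^{\circ}$.

\begin{definition}
The \emph{defect} $\delta(Y,A)$ is the least $k$ such that $N$ is normally generated in $G$ by $k$ elements together with $e_2(A)$ loops of $A^{\circ}$ whose classes generate $H_1(A^{\circ})$. We denote by $\nu(Y,A)$ the least number of normal generators of $N$ in $G$, and by $w(A)=\nu(A,A)$ the least number of normal generators of $\pi_1A^{\circ}$. If $A=\emptyset$, the three numbers are $0$.
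\end{definition}

\begin{remark}\label{bounds}
It is clear that $\nu-e_2\leq\delta\leq\nu$. In particular $\delta=\nu$ if $H_1(A)=0$. Moreover,
$$\delta(Y,A)\leq w(A)-e_2(A).$$
Indeed, $w=w(A)$ normal generators of $\pi_1A^{\circ}$ give an epimorphism $\Z^{w}\to H_1(A^{\circ})$. Nielsen transformations preserve their normal closure and realize every change of basis of $\Z^w$. By the Smith normal form, we can then assume that the first $e_2(A)$ of them generate $H_1(A^{\circ})$.
\end{remark}

\begin{lemma}\label{cone}
Let $A$ be a non-empty subcomplex of $Y$.
\begin{enumerate}
\item $Y\cup CA\she W$ rel $Y$, where $W$ is obtained from $Y$ by attaching $e_p(A)$ cells of dimension $p$ for $p=1,2$, then a cone over an acyclic $2$-complex, and then $e_p(A)$ cells of dimension $p$ for each $p\geq3$.
\item The same is true with the cone replaced by $\delta(Y,A)$ cells of dimension $2$ and $\delta(Y,A)$ cells of dimension $3$.
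\end{enumerate}
\end{lemma}

\begin{proof}
Take $e_2(A)$ loops as in the definition of the defect and attach $2$-cells to $A^{\circ}$ along them. Call the result $A^{\bullet}$. The kernel of the epimorphism $\Z^{e_2(A)}\to H_1(A)$ is free of rank $q_1$, so
$$H_1(A^{\bullet})=0,\qquad H_2(A^{\bullet})\cong H_2(A)\oplus\Z^{q_1},\qquad H_p(A^{\bullet})\cong H_p(A)\ \text{ for } p\geq3.$$
By Lemma \ref{plus}(5) there are an acyclic $2$-complex $B$ and a map $\beta:B\to A^{\bullet}$ which is onto on $\pi_1$. The complex $E=A^{\bullet}\cup_\beta CB$ is simply connected and has the homology of $A^{\bullet}$.

Write the homology groups of $E$ as sums of as few cyclic groups as possible. By \cite[Proposition 4C.1]{hat} there is a homotopy equivalence $g:T\to E$, where $T$ has one $p$-cell for each summand of $H_p(E)$, one $(p+1)$-cell for each finite summand, and no other cells. Thus $T$ has one vertex, no edges, and $e_{p+1}(A)$ cells of dimension $p$ for each $p\geq2$.

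The reduced mapping cone $D$ of $g$ is contractible, and it is obtained from $E$ by attaching $e_p(A)$ cells of dimension $p$ for each $p\geq3$. The identity of $A$ extends to a map $D\to CA$, which is a simple homotopy equivalence by (S3). By (S1), $W=Y\cup_AD$ satisfies (1).

Let $Y^{\bullet}=Y\cup_AA^{\bullet}$. On the component of $a_0$, the complex $Y^{\bullet}\cup_\beta CB$ is a simple plus construction of $Y^{\bullet}$ with respect to the image of $N$. This image is normally generated by $\delta(Y,A)$ elements. Parts (1) and (2) of Lemma \ref{plus} replace the cone by the required cells, and (S1) carries along the remaining cells of $W$.
\end{proof}

Given a Morse filtration, let $\delta_i$ and $\nu_i$ be the numbers associated with the pair $(\k(X_{i-1}),\k(L_i))$, and let $\delta=\sum_i\delta_i$. A \emph{filtered model} is a CW-complex $Z$ with subcomplexes $\emptyset=Z_0\subseteq\ldots\subseteq Z_s=Z$, together with a map $\k(X)\to Z$ which restricts to homotopy equivalences $\k(X_i)\to Z_i$. We call it \emph{simple} if all these equivalences are simple.

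\begin{thm}\label{main}
Let $X$ be any poset and let $M$ be any matching with a Morse filtration. Then there is a simple filtered model $Z$ with exactly $m_p$ cells of dimension $p$ for $p\neq2,3$, and exactly $m_p+\delta$ cells of dimension $p$ for $p=2,3$. Moreover,
$$\delta\leq\sum_i\big(w(L_i)-e_2(L_i)\big).$$
\end{thm}

\begin{proof}
Suppose that a simple homotopy equivalence $f:\k(X_{i-1})\to Z_{i-1}$ has been constructed. By Lemmas \ref{step} and \ref{cone}(2), $\k(X_i)\she W$ rel $\k(X_{i-1})$. Here $W$ is obtained from $\k(X_{i-1})$ by adding $e_p(L_i)$ cells of each dimension $p$, and $\delta_i$ further cells in each of the dimensions $2$ and $3$. This also holds if $L_i$ is empty, when one adds a single vertex. Put $Z_i=Z_{i-1}\cup_fW$. The composition $\k(X_i)\to W\to Z_i$ extends $f$, and it is a simple homotopy equivalence by (S1). The bound on $\delta$ follows from Remark \ref{bounds}.
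\end{proof}

\begin{remark}
If the components of $L_i$ have free fundamental groups, then $w(L_i)=e_2(L_i)$. In particular $\delta=0$ when all the links are homotopy spheres or contractible. We recover \cite[Theorem 2.12]{min} and the cell count of \cite{min2}, now up to simple homotopy. We also have $w(L_i)=e_2(L_i)$ if $L_i$ is connected with solvable fundamental group, because a perfect solvable group is trivial.
\end{remark}

We turn to the lower bounds.

\begin{thm}\label{optimal}
Let $\delta'=\sum_i\max\set{0,\nu_i-e_2(L_i)}$. If a filtered model has $c_p$ cells of dimension $p$, then
$$c_p\geq m_p\ \text{ for all } p,\qquad c_2\geq m_2+\delta',\qquad \sum_pc_p\geq\sum_pm_p+2\delta'.$$
Suppose that for each $i$ we have $\delta_i=0$, or $H_1(L_i)=0$, or $L_i=X_{i-1}$. Then $\delta'=\delta$, and no filtered model has fewer cells than that of Theorem \ref{main}.
\end{thm}

\begin{proof}
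Let $Z$ be the model and fix $i$. Write $Y=\k(X_{i-1})$, $A=\k(L_i)$ and $W=Y\cup CA$, and let $d_p$ be the number of $p$-cells of $Z_i-Z_{i-1}$. By Lemma \ref{step} there is a homotopy equivalence of pairs $g:(Z_i,Z_{i-1})\to(W,Y)$. Hence $H_p(Z_i,Z_{i-1})\cong\tilde H_{p-1}(A)$.

The group of relative cellular $p$-cycles then has rank at least $b_{p-1}+q_{p-1}$, and the group of $(p-1)$-boundaries has rank at least $q_{p-2}$. So $d_p\geq e_p(A)$. By the Euler characteristic, $\sum(-1)^p(d_p-e_p(A))=0$. Therefore
$$\sum_p\big(d_p-e_p(A)\big)\geq2\big(d_2-e_2(A)\big).$$
The three inequalities will follow by summing over $i$, once we show that $d_2\geq\nu_i$. We may assume $A\neq\emptyset$.

Let $V=Y\cup_gZ_i$, glued along $Z_{i-1}$. Then $g$ induces a homotopy equivalence $h:V\to W$ which is the identity on $Y$. Let $V^j$ be the union of $Y$ and the $j$-skeleton of $V$. Since $\iota:Y^{\circ}\to W$ is bijective on $\pi_0$ and onto on $\pi_1$, the identity of $Y$ extends to a map $r:V^1\to Y^{\circ}$ with $\iota r\simeq h|_{V^1}$.

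The complex $Y^{\circ}\cup_rV^2$ is obtained from $Y^{\circ}$ by attaching $d_2$ discs along loops which are null-homotopic in $W$. Those loops which lie in the component of $a_0$ represent conjugacy classes in $N$. On the other hand, every loop in $A$ is null-homotopic in $W$, hence in $V$, in $V^2$ and in $Y^{\circ}\cup_rV^2$. Since such loops normally generate $N$, so do the attaching loops in the component of $a_0$. This proves $d_2\geq\nu_i$.

The last assertion follows from Remark \ref{bounds}.
\end{proof}

Any poset $L$ occurs as a link with $L_i=X_{i-1}$: add a maximum to $L$ and take the empty matching. This step needs $w(L)$ cells of dimension $2$ in every filtered model. So the term $w(L)-e_2(L)$ in Theorem \ref{main} cannot be lowered for any $L$.

\begin{ej}
Let $L$ be a model of the disjoint union of the complexes $S^1\cup_ne^2$ for $n=2,3,5$. Then $H_1(L)=\Z/30$ and $(e_1,e_2,e_3)=(2,1,1)$. The group $\Z/2*\Z/3*\Z/5$ is normally generated by two elements, but not by one, by a theorem of Howie \cite{how2}. Adding a maximum to $L$ is thus a step of defect $1$. It costs exactly six cells, although homology accounts for only four.
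\end{ej}

\section{Homological Morse theory and the plus construction}

A graded poset is \emph{cellular} if $\ut x$ has the homology of $S^{p-1}$ for each point $x$ of degree $p$ \cite{min}. For these posets the results above determine the smallest filtered model.

\begin{corollary}\label{cellular}
Let $M$ be a homologically admissible Morse matching on a cellular poset $X$, with $m_p$ critical points of degree $p$, and choose a Morse filtration. Then $\k(X)$ has a simple filtered model with $m_p$ cells of dimension $p\neq2,3$ and $m_p+\delta$ cells of dimension $p=2,3$. No filtered model has fewer cells.

Here $\delta$ is the sum, over the blocks other than the critical points of degree at most $2$, of the least number of normal generators of
$$\ker\big(\pi_1(X_{i-1},a)\to\pi_1(X_i,a)\big),\qquad a\in L_i.$$
In particular, there is a filtered model with one cell for each critical point if and only if all these kernels are trivial.
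\end{corollary}

\begin{proof}
The filtration exists by Lemma \ref{order}, and the $m_p$ are the Morse numbers. The link of a critical point of degree at most $2$ has dimension at most $1$, so its defect is $0$. Every other link is connected with $H_1=0$, so $\delta_i=\nu_i$. Now apply Theorems \ref{main} and \ref{optimal}.
\end{proof}

\begin{ej}\label{poincare}
Let $S$ triangulate the Poincar\'e sphere, and let $X$ be the cellular poset obtained by adding a maximum $y$ to $\x(S)$. A Morse matching on $\x(S)$ has a critical tetrahedron $x$. Add the homologically admissible edge $(x,y)$ and take it as the last block. The last step kills the binary icosahedral group, which is normally generated by one element. So $\delta=1$, and every filtered model has at least two cells more than there are critical points.
\end{ej}

From now on we do not ask the models to be filtered. To realize prescribed Morse numbers we use a mapping cylinder of posets.

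\begin{lemma}\label{cyl}
Let $X$ be a poset with a matching and a Morse filtration. Let $T$ be a non-empty simplicial complex and let $g:\x(T)\to X$ preserve the order. Then the poset, the matching and the filtration can be extended to a poset $\tilde X$ such that
$$\k(\tilde X)\she\k(X)\cup_{\k(g)}CT'\quad\text{rel }\k(X).$$
The last block has descending link $\x(T)$, and it can be chosen to be either a critical point or a pair. All the other new blocks are admissible pairs.

Suppose moreover that $X=\x(S)$, that $g$ is induced by a simplicial map $T\to S$, that $T$ is acyclic and pure of dimension $2$, and that the last block is a pair. Then $\tilde X$ is cellular, and the new points have degree at most $3$.
\end{lemma}

\begin{proof}
Let $X_g=X\sqcup(\x(T)\times\set{0<1})$. We use the product order on the second summand, and we put $z<(\sigma,1)$ if $z\in X$ and $z\leq g(\sigma)$. Match $(\sigma,0)$ with $(\sigma,1)$, and add these pairs in order of increasing dimension of $\sigma$. This extends the filtration, with descending links
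$$L_\sigma=U_{g(\sigma)}\cup(\ut\sigma\times\set{0,1}).$$
Define order preserving maps $u,r:X_g\to X_g$, equal to the identity on $X$, by $u(\tau,\epsilon)=(\tau,1)$ and $r(\tau,\epsilon)=g(\tau)$. Then $1\leq u\geq r$. Both maps preserve $L_\sigma$, and $r(L_\sigma)=U_{g(\sigma)}$ has a maximum. Comparable maps are homotopic, so $L_\sigma$ is contractible.

By Lemmas \ref{step} and \ref{cone}(2), the inclusion $\k(X)\subseteq\k(X_g)$ is a simple homotopy equivalence. So is the retraction induced by $r$, which restricts to $\k(g)$ on $\k(\x(T)\times\set{0})=T'$.

Add a point $y$ above the down-set $\x(T)\times\set{0}$. By (S1) the resulting poset has the required simple homotopy type. If the last block is to be a pair, choose a maximal simplex $\sigma_0$ of $T$, add also a point $x<y$ with $\ut x=\ut{(\sigma_0,0)}$, and match $x$ with $y$. By Lemma \ref{step} this does not change the simple homotopy type.

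Under the additional hypotheses, give $(\sigma,\epsilon)$ the degree $\dim\sigma+\epsilon$, and give $x$ and $y$ the degrees $2$ and $3$. The point $(\sigma,1)$ covers $(\sigma,0)$ and the points $(\tau,1)$ with $\tau$ a facet of $\sigma$. The only other point that it can cover is $g(\sigma)$, and it does so only if $g$ is injective on the vertices of $\sigma$. Since $T$ is pure, every covering relation raises the degree by one. Minimal points have degree $0$, so $\tilde X$ is graded.

For each new pair $(a,b)$, the poset $\ut a$ is the face poset of the boundary of a simplex. Also $\k(\ut b)=\k(\ut b-\set{a})\cup C\k(\ut a)$, and $\ut b-\set{a}$ is acyclic. Hence $\tilde H_j(\ut b)\cong\tilde H_{j-1}(\ut a)$, and $\tilde X$ is cellular.
\end{proof}

Let $K$ be a connected $2$-complex and let $P\leq\pi_1K$ be a finitely generated perfect subgroup. We write $K^+_P$ for a simple plus construction of $K$ with respect to $\ncl P$. By Lemma \ref{plus} it is unique up to simple homotopy, and it can be taken to be $K\cup_\beta CB$ with $B$ an acyclic pure simplicial complex of dimension $2$.

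\begin{thm}\label{class}
Let $Y$ be a connected complex and let $m_0,m_1,\ldots$ be non-negative integers. The following are equivalent.
\begin{enumerate}
\item $Y\she\k(X)$ for a poset $X$ with a matching $M$ which has a Morse filtration and Morse numbers $m_p$.
\item The same holds with $M$ homologically admissible and with $\k(\ut x)$ a sphere for each critical point $x$.
\item There are a connected $2$-complex $K$, with $m_p$ cells of dimension $p$ for $p\leq2$, and a finitely generated perfect subgroup $P\leq\pi_1K$, such that $Y$ is simple homotopy equivalent to a complex obtained from $K_P^+$ by attaching $m_p$ cells of dimension $p$ for each $p\geq3$.
\end{enumerate}
If $m_p=0$ for all $p\geq3$, the poset in {\rm(2)} can be taken to be cellular, of height at most $3$.
\end{thm}

\begin{proof}
It is clear that (2) implies (1). Assume (1). Call a complex $V$ \emph{standard} if it has subcomplexes $K\subseteq K^*\subseteq V$ of the following kind: $K$ is a $2$-complex, $K^*$ is obtained from $K$ by successively attaching cones over acyclic $2$-complexes, and the cells of $V-K^*$ have dimension at least $3$. We count only the cells of $K$ and of $V-K^*$.

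Attaching a cell of dimension at least $3$ to $V$ gives a standard complex. So does attaching a cone over an acyclic $2$-complex, because a cellular map from a $2$-complex to $V$ lands in $K^*$. The inclusion $K\subseteq V$ is bijective on $\pi_0$ and onto on $\pi_1$. So the attaching map of a cell of dimension at most $2$ can be deformed into $K$, and by (S2) we again get a standard complex, up to simple homotopy.

By Lemmas \ref{step} and \ref{cone}(1), fact (S1) and induction, $\k(X)$ is simple homotopy equivalent to a standard complex with $m_p$ counted cells of dimension $p$. Here $K$ is connected, and $K^*$ is a simple plus construction of $K$ by parts (3) and (4) of Lemma \ref{plus}.

It remains to see that the kernel of $G=\pi_1K\to\pi_1K^*$ is the normal closure of a finitely generated perfect subgroup. We argue by induction on the number of cones. Let $P\leq G$ and $Q\leq G/\ncl P$ be finitely generated and perfect. Lift generators of $Q$ to $g_1,\ldots,g_r\in G$. Then $g_j=c_jn_j$, where $c_j$ lies in the commutator subgroup of $\langle g_1,\ldots,g_r\rangle$ and $n_j\in\ncl P$. All the $n_j$ lie in the subgroup generated by finitely many conjugates $P=P_1,\ldots,P_l$ of $P$. The subgroup $\langle g_1,\ldots,g_r,P_1,\ldots,P_l\rangle$ is then finitely generated and perfect, and its normal closure is the preimage of $\ncl Q$. This proves (3).

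Assume (3). Up to simple homotopy, $Y$ is built from $m_0$ points by successively attaching cones over simplicial spheres and one cone over an acyclic simplicial complex. We imitate this process, starting with an antichain of $m_0$ critical points.

Suppose that $X$ has been constructed and that the next cone is to be attached along a map $T\to\k(X)$. After subdividing $T$, this map is homotopic to a simplicial map $\varphi$. Put $g(\sigma)=\max\varphi(\sigma)$. Then $\k(g)\simeq\varphi$, since both maps send each simplex $\sigma$ into the simplex $\varphi(\sigma)$. Apply Lemma \ref{cyl}, with a critical point as last block if $T$ is a sphere and with a pair if $T$ is acyclic. By (S1) and (S2), this gives (2).

Finally, suppose that $m_p=0$ for $p\geq3$. We first replace $K$ by a simplicial complex. Subdivide its $1$-skeleton into a simplicial graph, and deform the attaching map of each $2$-cell to a simplicial map from a polygon. Attach the simplicial mapping cylinder of this map, and then a cone over the polygon. We get a simplicial $2$-complex $S\she K$.

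Remove one triangle from each of the cones. What is left collapses to the graph. After removing one edge from each $1$-cell of $K$, the graph collapses to the $0$-cells. These collapses define a Morse matching on $\x(S)$ with $m_p$ critical points of degree $p$. Now apply the last part of Lemma \ref{cyl} to a simplicial approximation of $\beta:B\to K\simeq S$.
\end{proof}

By an \emph{exact model} we mean a CW-complex homotopy equivalent to $\k(X)$ which has exactly $m_p$ cells of dimension $p$ for every $p$.

\begin{corollary}\label{exact}
Let $X$ be a connected poset with a matching and a Morse filtration. If $\delta=0$, or $\pi_1(X)$ is free, or $m_2\leq1$, then $\k(X)$ is simple homotopy equivalent to an exact model.
\end{corollary}

\begin{proof}
The first case is Theorem \ref{main}. In the others, take $K$ and $P$ from Theorem \ref{class}. By (S1), it suffices to show that $K_P^+$ is simple homotopy equivalent to a $2$-complex with the same numbers of cells as $K$.

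Suppose that $\pi=\pi_1K_P^+=\pi_1(X)$ is free of rank $r$. As it is a quotient of $\pi_1K$, we have $r\leq m_1-m_0+1$. The complex $C_*=C_*(K;\Z\pi)$ computes the homology of the universal cover of $K^+_P$. So this homology vanishes above degree $2$, and there is an exact sequence
$$0\to\pi_2K_P^+\to C_2\to C_1\to C_0\to\Z\to0.$$
Since $\Z$ has projective dimension at most $1$ over $\Z\pi$, the module $\pi_2K^+_P$ is finitely generated and projective. It is therefore free \cite{bas}, say of rank $l$.

Bases of $\pi_1$ and $\pi_2$ define a homotopy equivalence from a wedge of $r$ circles and $l$ two-spheres to $K_P^+$. It is simple by (S3), and $1-r+l=m_0-m_1+m_2$. Performing $m_0-1$ elementary expansions of dimension $1$ and $m_1-m_0+1-r$ of dimension $2$ on the wedge, we get the required complex.

If $m_2\leq1$, we claim that $P=1$. This is clear if $\pi_1K$ is free. Otherwise $\pi_1K=F/\ncl{v^q}$, where $F$ is free and $v\neq1$ is not a proper power. Every non-trivial finitely generated subgroup of $F/\ncl v$ maps onto $\Z$ \cite{how1}. So $P$ lies in the kernel of $\pi_1K\to F/\ncl v$, which is a free product of cyclic groups \cite{fks}. By the Kurosh theorem $P$ is also a free product of cyclic groups, and being perfect it is trivial.
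\end{proof}

The general case reduces to a question about $2$-complexes.

\begin{corollary}\label{equiv}
For a finitely presented group $\pi$ the following are equivalent.
\begin{enumerate}
\item Every matching with a Morse filtration on a connected poset with fundamental group $\pi$ has an exact model.
\item This holds for homologically admissible Morse matchings on connected cellular posets of height at most $3$ with fundamental group $\pi$.
\item Every complex $K_P^+$ with fundamental group $\pi$ is homotopy equivalent to a $2$-complex with as many cells as $K$ in each dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (2) is a special case of (1). It implies (3) by the last assertion of Theorem \ref{class}. If (3) holds, replace $K_P^+$ in Theorem \ref{class}(3) by the given $2$-complex and carry along the higher cells. This gives (1).
\end{proof}

\section{Examples and applications}

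\subsection{Homology manifolds}

A poset whose order complex is a closed homology manifold is cellular, and all its edges are homologically admissible \cite[Theorem 4.6]{min}. So Corollary \ref{cellular} applies to every Morse matching on it. In particular, a discrete Morse function can be turned upside down even when the dual blocks are not cells.

\begin{corollary}
Let $S$ be a connected simplicial closed homology $n$-manifold, with a Morse matching which has $c_p$ critical $p$-simplices. For some $k\geq0$, $S$ is simple homotopy equivalent to a CW-complex with $c_{n-p}$ cells of dimension $p\neq2,3$ and $c_{n-p}+k$ cells of dimension $p=2,3$. One can take $k=0$ if $\pi_1S$ is free or $c_{n-2}\leq1$.
\end{corollary}

\begin{proof}
The opposite poset $\x(S)^{op}$ has order complex $S'$. The same pairs form a Morse matching on it, with $c_{n-p}$ critical points of degree $p$. Apply Corollaries \ref{cellular} and \ref{exact}.
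\end{proof}

\subsection{Wall's D(2) problem}

A connected complex $Y$ of dimension at most $3$ is a \emph{D(2)-complex} if $H^3(Y;\mathcal{B})=0$ for every local coefficient system $\mathcal B$. Wall \cite{wal} asked whether such a complex is homotopy equivalent to a finite $2$-complex. Counterexamples were announced in 2026 \cite{ope,bbmn,iva}. All of them have infinite fundamental group, and as far as we know the problem is open for finite groups.

\begin{proposition}\label{d2}
A connected complex with finite fundamental group is homotopy equivalent to a D(2)-complex if and only if it is homotopy equivalent to $\k(X)$, for a cellular poset $X$ with a homologically admissible Morse matching whose critical points have degree at most $2$.
\end{proposition}

\begin{proof}
If $X$ is such a poset, then $\k(X)\simeq K\cup_\beta CB$ by Theorem \ref{class}. This complex has dimension at most $3$, and with any local coefficients it has the cohomology of the $2$-complex $K$.

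Conversely, Mannan \cite{man} proved that a D(2)-complex is homotopy equivalent to the plus construction of a finite $2$-complex $K$ with respect to a perfect normal subgroup $P$ of $\pi_1K$. In our case $P$ has finite index, so it is finitely generated. The last assertion of Theorem \ref{class} provides $X$.
\end{proof}

Thus the conditions of Corollary \ref{equiv} for a finite group $\pi$ imply a positive answer to Wall's question for $\pi$. We do not know whether these conditions hold for all groups.

\begin{remark}
Ivanov's counterexample \cite{iva} is the plus construction of a complex with one vertex, two edges and one $2$-cell, with respect to a perfect normal subgroup which is not finitely generated. The chain complex of its universal cover is equivalent to a free complex of ranks $1,2,1$. By Corollary \ref{exact}, however, no poset in its homotopy type has Morse numbers $1,2,1,0,0,\ldots$ So finite generation cannot be omitted from Theorem \ref{class}, and Morse numbers are subject to restrictions which are not visible on chain complexes.
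\end{remark}

\subsection{Infinite posets}\label{inf}

Consider now infinite posets in which every $U_x$ is finite. For admissible posets, Minian's theorem remains true provided that $\h_M(X)$ has no infinite directed paths \cite{kuk}. With homological hypotheses it fails in this setting, even if one allows finitely many extra cells.

\begin{proposition}\label{infinite}
There is a countable connected cellular poset $X$ of height $3$, with every $U_x$ finite, and a homologically admissible Morse matching $M$ on it, with the following properties. The digraph $\h_M(X)$ has no infinite directed paths, $M$ has finitely many critical points, and $\pi_1(X)$ is not finitely presentable.
\end{proposition}

\begin{proof}
Let $\Delta$ be a finite flag complex which is acyclic and not simply connected. Its Bestvina--Brady group $H$ is not finitely presentable \cite{bb}. By \cite[Theorem 1]{dl}, $H$ is generated by the directed edges of $\Delta$, with a relator $t_1^nt_2^n\cdots t_l^n$ for each closed edge path $(t_1,\ldots,t_l)$ and each integer $n\neq0$.

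Let $\Gamma$ be the finitely presented group obtained by keeping only the relators with $l\leq3$ and $n=\pm1$. In $\Gamma$, opposite edges are inverse to each other and the edges of a triangle commute. So the relators with $l\leq3$ hold for all $n$, and $t\mapsto t^n$ defines a homomorphism from the edge-path group $\pi_1\Delta$ to $\Gamma$. Its image $P_n$ is finitely generated and perfect, and $H=\Gamma/\ncl{P_n,\ n\neq0}$.

Let $S$ be a finite connected simplicial $2$-complex with $\pi_1S=\Gamma$, and take the empty matching on $\x(S)$. By Lemma \ref{plus}(5) and simplicial approximation, each $P_n$ is represented by a simplicial map to $S$ from an acyclic pure complex of dimension $2$. Lemma \ref{cyl} gives a cellular poset $\tilde X_n\supset\x(S)$ with fundamental group $\Gamma/\ncl{P_n}$, in which all the new points are matched by homologically admissible edges.

Let $X$ be the union of the $\tilde X_n$ along $\x(S)$. By van Kampen's theorem, $\pi_1(X)=H$. The critical points are those of $\x(S)$. A directed path which starts in $\tilde X_n$ stays in this finite poset, where there are no directed cycles, so it is finite.
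\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} J.A. Barmak and E.G. Minian. \textit{One-point reductions of finite spaces, h-regular CW-complexes and collapsibility}. Algebr. Geom. Topol. 8 (2008), 1763--1780.

\bibitem{bbmn} L. Bartholdi, M.R. Bridson, R. Mikhailov and J. Nicholson. \textit{Two-generator presentations with a relation gap}. Preprint (2026), arXiv:2610.23637.

\bibitem{bas} H. Bass. \textit{Projective modules over free groups are free}. J. Algebra 1 (1964), 367--373.

\bibitem{bb} M. Bestvina and N. Brady. \textit{Morse theory and finiteness properties of groups}. Invent. Math. 129 (1997), 445--470.

\bibitem{cha} M. Chari. \textit{On discrete Morse functions and combinatorial decompositions}. Discrete Math. 217 (2000), 101--113.

\bibitem{co} N. Cianci and M. Ottina. \textit{On homology of finite topological spaces}. arXiv:1410.6111.

\bibitem{coh} M.M. Cohen. \textit{A course in simple-homotopy theory}. Graduate Texts in Mathematics, Vol. 10. Springer (1973).

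\bibitem{dl} W. Dicks and I.J. Leary. \textit{Presentations for subgroups of Artin groups}. Proc. Amer. Math. Soc. 127 (1999), 343--348.

\bibitem{fmmsv} D. Fern\'andez-Ternero, E. Mac\'ias-Virg\'os, D. Mosquera-Lois, N.A. Scoville and J.A. Vilches. \textit{Fundamental theorems of Morse theory on posets}. arXiv:2002.06933.

\bibitem{fks} J. Fischer, A. Karrass and D. Solitar. \textit{On one-relator groups having elements of finite order}. Proc. Amer. Math. Soc. 33 (1972), 297--301.

\bibitem{for} R. Forman. \textit{Morse theory for cell complexes}. Adv. Math. 134 (1998), 90--145.

\bibitem{hat} A. Hatcher. \textit{Algebraic topology}. Cambridge University Press (2002).

\bibitem{hh} J.-C. Hausmann and D. Husemoller. \textit{Acyclic maps}. Enseign. Math. (2) 25 (1979), 53--75.

\bibitem{how1} J. Howie. \textit{On locally indicable groups}. Math. Z. 180 (1982), 445--461.

\bibitem{how2} J. Howie. \textit{A proof of the Scott--Wiegold conjecture on free products of cyclic groups}. J. Pure Appl. Algebra 173 (2002), 167--176.

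\bibitem{iva} S.V. Ivanov. \textit{A six-cell counterexample to Wall's D(2) problem and its covers}. Preprint (2026), arXiv:2612.00660.

\bibitem{kuk} M. Kukie{\l}a. \textit{Construction of the discrete Morse complex in the non-compact case}. arXiv:1112.2312.

\bibitem{man} W.H. Mannan. \textit{Quillen's plus construction and the D(2) problem}. Algebr. Geom. Topol. 9 (2009), 1399--1411.

\bibitem{min} E.G. Minian. \textit{Some remarks on Morse theory for posets, homological Morse theory and finite manifolds}. Topology Appl. 159 (2012), 2860--2869. arXiv:1007.1930.

\bibitem{min2} E.G. Minian. \textit{Morse theory of Bestvina-Brady type for posets and matchings}. arXiv:2205.11062.

\bibitem{ope} OpenAI. \textit{A counterexample to Wall's D(2) problem}. Preprint (October 2026). Available at \url{https://github.com/openai/math}.

\bibitem{pit} E. Pitcher. \textit{Inequalities of critical point theory}. Bull. Amer. Math. Soc. 64 (1958), 1--30.

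\bibitem{sta} J. Stallings. \textit{Whitehead torsion of free products}. Ann. of Math. (2) 82 (1965), 354--363.

\bibitem{wal} C.T.C. Wall. \textit{Finiteness conditions for CW-complexes}. Ann. of Math. (2) 81 (1965), 56--69.

\end{thebibliography}
\end{document}
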